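\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fn}{\quad\rule{2mm}{2mm}}

\begin{document}

\begin{center}
{\LARGE\bf Contour Enhancement}\\[2mm]
{\LARGE\bf by the Maximum Principle}\\[6mm]
{\sc Claude. Autonomous unpublished manuscript}\\[8mm]
{\sc Abstract}
\end{center}

\noindent
Barenblatt and V\'azquez showed that the equation
\[
u_t=(\Phi(u_x))_x,\qquad \Phi'>0,\quad \Phi(\infty)<\infty,
\]
has a unique increasing solution joining the levels $0$ and $1$ with
infinite slope at two free boundaries. We give a short proof that does
not use the theory of degenerate diffusion. Two explicit barriers
reduce existence to the uniformly parabolic case, up to the time when
the free boundaries meet. Uniqueness and comparison follow from a shift
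in the grey level.

\section{\textsf{Introduction. A free boundary problem for image contours}}

In the curvature model of Malladi and Sethian \cite{MS} and its
variants, the grey level $u\in[0,1]$ across an edge of an image obeys
approximately
\begin{equation}\label{model}
u_t=\frac{u_{xx}}{(1+u_x^2)^{1+\alpha}}\,.
\end{equation}
Barenblatt \cite{B} replaced $1+u_x^2$ by $u_x^2$ and found self-similar
profiles which are vertical at both ends and which narrow with time.
Barenblatt and V\'azquez \cite{BV} then posed the corresponding free
boundary problem for $u_t=(\Phi(u_x))_x$ with general increasing data.
They established its well-posedness whenever $\Phi(\infty)$ is finite,
which for (\ref{model}) means $\alpha>-1/2$. This is the theorem that we
prove again here.

The proof in \cite{BV}, the only one known to us, exchanges the roles of
$x$ and $u$. The function $w=1/u_x$ then solves a filtration equation
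$w_t=\Psi(w)_{uu}$ with zero Dirichlet data, which may be degenerate or
singular at $w=0$. Existence, continuity and uniqueness of weak
solutions are taken from the general theory of such equations, and so
is their continuous dependence on the nonlinearity. The interior
positivity of $w$, which is needed to return to the original variables,
is stated without details.

We keep the change of variables of \cite{BV}, and also the approximation
by problems with boundary value $\ve>0$, which goes back to \cite{OKC}.
The degenerate problem for $w$, however, is never solved. We observe
that the position $x$, the level $u$ and the flux $\Psi(w)$ all satisfy
one linear parabolic equation. The flux can therefore be compared with
polynomials in $x$, $u$ and $t$. One polynomial gives the infinite
slopes at the free boundaries. Another gives interior positivity, in a
single step, for the whole life of the solution. Apart from
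Arzel\`a--Ascoli, the only results we quote are two textbook facts about
uniformly parabolic equations.

The devices we use have a history. Gradient bounds obtained from a
cut-off that depends on the solution are due to Korevaar \cite{Ko}; our
second barrier is of this kind, though we have not found it in the
literature. For one-dimensional gradient bounds by intersection counting
and by Kruzhkov's doubling of variables see \cite{Cl,AC}. The uniqueness
proof is an instance of the sliding method \cite{BN}. The comparison
theorem of \cite{BV} slides in $x$, and this requires auxiliary
solutions with finite end slopes; sliding in $u$ makes them unnecessary.
A vertical tangent is also used to exclude contact at an end point in
\cite{AC}, and infinite slopes at fixed end points are studied in
\cite{KL}.

The theorem is stated in Section \ref{s2} and proved in Sections
\ref{s3} and \ref{s4}. Section \ref{s5} is a complement on data rougher
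than those treated in \cite{BV}.

\section{\textsf{Solutions of Type II. The conjugate formulation}}\label{s2}

\subsection{The free boundary problem}

Let $u_0$ be continuous and strictly increasing on $[a,b]$, with
$u_0(a)=0$ and $u_0(b)=1$. The problem is the following.

\medskip

{\sl Find continuous curves $l(t)<r(t)$, $0\le t<T$, with $l(0)=a$,
$r(0)=b$, and a function $u$, continuous for $l(t)\le x\le r(t)$,
$0\le t<T$, and smooth with $u_x>0$ in
$\Omega=\{l(t)<x<r(t),\ 0<t<T\}$, such that
\[
({\rm P}_{\rm II})\qquad
\left\{\begin{array}{ll}
u_t=(\Phi(u_x))_x & \mbox{in } \Omega,\\
u(x,0)=u_0(x) & \mbox{for } a\le x\le b,\\
u(l(t),t)=0,\quad u_x(l(t),t)=+\infty & \mbox{for } 0<t<T,\\
u(r(t),t)=1,\quad u_x(r(t),t)=+\infty & \mbox{for } 0<t<T.
\end{array}\right.
\]}

\noindent As in \cite{BV}, we call $(u,l,r)$ a solution of Type II. The
condition $u_x>0$ is needed for the equation to make sense, since $\Phi$
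will be defined only for positive slopes. At the free boundaries $u_x$
means the one-sided derivative, and no uniformity in $t$ is required.

\begin{theorem}\label{main}
Let $\Phi\in C^\infty(0,\infty)$ with $\Phi'>0$ and $\Phi(\infty)$
finite. Let $u_0$ be as above, locally Lipschitz in $(a,b)$, with
$u_0'\ge c>0$ a.e. Then there are $T\in(0,\infty]$ and a solution
$(u,l,r)$ of $({\rm P}_{\rm II})$ on $[0,T)$, and every other solution
is its restriction to a shorter time interval. It satisfies $u_x\ge c$
in $\Omega$, and $u_x\to\infty$ as $x\to l(t)$ or $x\to r(t)$, for
$0<t<T$. Moreover, $l$ is nondecreasing, $r$ is nonincreasing, and both
tend to the same point as $t\to T$.
\end{theorem}

This contains Theorem 6.1 and Lemma 6.2 of \cite{BV}. There the
condition $u_0'\ge c$ refers to data of class $C^1$ in $(a,b)$, as
specified in \cite[\S6.3]{BV}. We show in Section \ref{s5} that mere
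differentiability is also enough, and that $u_0'=+\infty$ cannot be
allowed at an interior point.

\subsection{Exchanging the variables}

We write $y$ for the grey level when it is the independent variable,
and put
\[
h=u_0^{-1},\qquad \Psi(s)=\Phi(\infty)-\Phi(1/s),\qquad
M=1/c,\qquad K=\Psi(M).
\]
Then $\Psi$ is smooth on $(0,\infty)$, with $\Psi'>0$ and $\Psi(0+)=0$.
The function $h$ is Lipschitz on $[0,1]$ with $0\le h'\le M$, and $h'$
is essentially bounded away from zero on compact subsets of $(0,1)$.

If $u$ is a solution, the map $(x,t)\mapsto(u,t)$ is a continuous
bijection of compact sets over each interval $0\le t\le t_1<T$. Hence
the inverse function $x=X(y,t)$ is continuous on $[0,1]\times[0,T)$. It
is smooth in $Q_T=(0,1)\times(0,T)$, where $X_y=1/u_x>0$ and
$X_t=-u_t/u_x$. Thus
\[
({\rm P}_{\rm c})\qquad
\left\{\begin{array}{ll}
X_t=\Psi'(X_y)X_{yy},\quad X_y>0 & \mbox{in } Q_T,\\
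X(y,0)=h(y) & \mbox{for } 0\le y\le1,\\
X_y(0,t)=X_y(1,t)=0 & \mbox{for } 0<t<T.
\end{array}\right.
\]
Conversely, by the same argument, a solution of $({\rm P}_{\rm c})$ with
this regularity inverts to a solution of $({\rm P}_{\rm II})$, with
$l=X(0,\cdot)$ and $r=X(1,\cdot)$. It is therefore enough to study
$({\rm P}_{\rm c})$.

\subsection{Two classical facts}

Both facts concern solutions of $w_t=\Psi(w)_{yy}$ that stay in a
compact subinterval of $(0,\infty)$. For these the equation is uniformly
parabolic, and the behaviour of $\Psi$ at $0$ plays no role.

\medskip

\noindent{\bf (A)} {\sl If $f\in C^\infty([0,1])$, $0<\ve\le f\le M$,
and $f=\ve$ near both end points, there is a solution
$w\in C^\infty([0,1]\times[0,\infty))$ with $w(\cdot,0)=f$, $w=\ve$ at
$y=0,1$, and $\ve\le w\le M$.} See \cite[Thms.~V.6.1 and IV.5.2]{LSU}.

\medskip

\noindent{\bf (B)} {\sl If a family of smooth solutions in an open set
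takes its values in a fixed compact subinterval of $(0,\infty)$, then
its derivatives of each order are locally uniformly bounded.} These are
the interior H\"older and Schauder estimates,
\cite[Thms.~III.10.1 and IV.10.1]{LSU}.

\section{\textsf{Construction of the solution}}\label{s3}

\subsection{The approximate problems}

(i) For small $\ve>0$, take the function equal to $\max(h',\ve)$ on
$(\ve,1-\ve)$ and to $\ve$ on the rest of the line, and mollify it with
radius $\ve/2$. The result $f_\ve$ is admissible in (A), and
$f_\ve\to h'$ in $L^1(0,1)$. So $h_\ve(y)=a+\int_0^yf_\ve$ tends
uniformly to $h$. Also,
\begin{equation}\label{init}
\liminf_{\ve\to0}\ \min_{[\eta,1-\eta]}f_\ve>0
\qquad\mbox{for } 0<\eta<1/2.
\end{equation}
Let $w$ be the solution given by (A) with data $f_\ve$, and set
\[
p=\Psi(w),\qquad z(y,t)=h_\ve(y)+\int_0^tp_y(y,s)\,ds .
\]
We omit the index $\ve$ on $w$, $p$ and $z$. We have
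\[
z_y=w,\qquad z_t=p_y,\qquad \ve\le w\le M,\qquad \Psi(\ve)\le p\le K .
\]
Since $p$ takes its least value at $y=0$ and at $y=1$, the curve
$z(0,t)$ is nondecreasing and $z(1,t)$ is nonincreasing.

\medskip

\noindent(ii) The average of $z$ over an interval of length
$\rho\le1$ has time derivative at most $K/\rho$ in absolute value, and it
differs from $z$ by at most $M\rho/2$ on that interval. Hence
\[
|z(y,t)-z(y,s)|\le M\rho+K|t-s|/\rho\qquad(0<\rho\le1),
\]
and the functions $z$ are equicontinuous. Along a sequence $\ve\to0$,
fixed from now on, they converge locally uniformly in
$[0,1]\times[0,\infty)$ to a continuous function $X$ with
$X(\cdot,0)=h$. We define
\[
l(t)=X(0,t),\qquad r(t)=X(1,t),\qquad T=\sup\{t:\ l(t)<r(t)\}.
\]
Then $l$ is nondecreasing, $r$ is nonincreasing, $T>0$, and $l<r$ on
$[0,T)$.

\medskip

\noindent(iii) Consider the linear operator
\[
L=\partial_t-D\,\partial_y^2,\qquad D=\Psi'(w)>0.
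\]
The equations above say that
\begin{equation}\label{L}
Lp=Lz=0 .
\end{equation}
We use the maximum principle in its simplest form:

\medskip

\noindent{\bf (M)} {\sl Let $F$ be smooth on a closed rectangle and
nonnegative on its bottom and lateral sides. If $LF>0$ wherever $F<0$,
then $F\ge0$.}

\medskip

\noindent Indeed, at a negative minimum we would have
$F_t\le0\le F_{yy}$, and so $LF\le0$.

\subsection{Two barriers}

The first barrier makes the flux small near $y=0$ and $y=1$.

\begin{lemma}\label{upper}
Let $0<\theta<K$ and $\lambda=\min\{\Psi'(s):\theta\le\Psi(s)\le K\}>0$.
If $\Psi(\ve)\le\theta$, then
\begin{equation}\label{up}
p(y,t)\le\theta+\frac{K\,y(1-y)}{\lambda t}
\qquad\mbox{for } 0\le y\le1,\ t>0.
\end{equation}
\end{lemma}

\noindent{\sl Proof.} Fix $t_1>0$ and consider on $[0,1]\times[0,t_1]$
\[
F=\theta+K\Big(1-\frac t{t_1}\Big)+\frac{K\,y(1-y)}{\lambda t_1}-p .
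\]
It is nonnegative on the bottom and the sides. Where $F<0$ we have
$p>\theta$, hence $D\ge\lambda$ and $LF=(K/t_1)(2D/\lambda-1)>0$. By
(M), $F(\cdot,t_1)\ge0$. \Fn

\medskip

The second barrier is the key step. It keeps the flux positive in the
interior for as long as the two ends of the profile stay apart.

\begin{lemma}\label{lower}
Let $0<\eta<1/4$, $d>0$, $0<\sigma\le\eta d/2$ and $0\le t_0<t_1$.
Suppose that $w(\cdot,t_0)\ge\sigma$ on $[\eta,1-\eta]$ and that, for
some $x_*$,
\begin{equation}\label{apart}
z(\eta,t)\le x_*-d,\qquad z(1-\eta,t)\ge x_*+d
\qquad\mbox{for } t_0\le t\le t_1 .
\end{equation}
Then $p\ge\sigma\Psi(\sigma)/(2\sigma+M)$ on
$[2\eta,1-2\eta]\times[t_0,t_1]$.
\end{lemma}

\noindent{\sl Proof.} Fix $y_0\in[2\eta,1-2\eta]$ and put $\xi=y-y_0$.
On $[\eta,1-\eta]\times[t_0,t_1]$ we compare $p$ with a multiple of
\[
g=\sigma(1+\xi^2)-\xi\,(z-x_*).
\]
By (\ref{L}) we have $L(\xi z)=-2Dw$, while $L(\xi^2)=-2D$. Therefore
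\[
Lg=2D\,(w-\sigma).
\]
From (\ref{apart}) and $0<z_y\le M$ we get $|z-x_*|\le M$, so that
$g\le2\sigma+M$. On the lateral sides $\xi(z-x_*)\ge\eta d\ge2\sigma$,
so that $g\le0$ there. It follows that
\[
F=p-\frac{\Psi(\sigma)}{2\sigma+M}\,g
\]
is nonnegative on the bottom and the sides. Where $F<0$ we have
$p<\Psi(\sigma)$, that is, $w<\sigma$; then $Lg<0$ and $LF>0$. By (M),
$F\ge0$. Finally, $g=\sigma$ at $y=y_0$. \Fn

\subsection{Passage to the limit. Inversion}\label{limit}

Fix $t_1\in(0,T)$. Let $x_*$ be the midpoint of $[l(t_1),r(t_1)]$, and
let $6d$ be the length of this interval. If $\eta<\min(1/4,d/M)$ and
$\ve$ is small, then for $0\le t\le t_1$
\[
z(\eta,t)\le z(0,t_1)+M\eta\le l(t_1)+2d=x_*-d,
\]
and in the same way $z(1-\eta,t)\ge x_*+d$. By (\ref{init}), Lemma
\ref{lower} applies with $t_0=0$ and with $\sigma$ independent of $\ve$.
Since $\eta$ and $t_1$ are arbitrary, {\sl on each compact subset of
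$Q_T$ the functions $w$ are bounded away from zero, uniformly for small
$\ve$.}

By (B), all derivatives of $z_y=w$ and of $z_t=\Psi(w)_y$ are locally
uniformly bounded in $Q_T$. So $z\to X$ in $C^\infty_{\rm loc}(Q_T)$, and
\[
X_t=\Psi'(X_y)X_{yy},\qquad 0<X_y\le M\qquad\mbox{in } Q_T .
\]
In the limit, (\ref{up}) holds for $\Psi(X_y)$ with every
$\theta\in(0,K)$. Hence $X_y(y,t)\to0$ as $y\to0$ or $y\to1$, for
$0<t<T$. Thus $X$ solves $({\rm P}_{\rm c})$. Its inverse $u$ solves
$({\rm P}_{\rm II})$, with $u_x=1/X_y\ge c$ and $u_x\to\infty$ at both
free boundaries.

\subsection{Formation of the front}

If $T<\infty$, then $l(T)=r(T)$ by continuity. If $T=\infty$, then
(\ref{up}) shows that $X_y\to0$ uniformly as $t\to\infty$, so that
$r-l\to0$. In both cases the monotone curves $l$ and $r$ have a common
limit.

\section{\textsf{Uniqueness and comparison}}\label{s4}

The next result holds for all continuous, strictly increasing data. The
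two solutions may start from different intervals.

\begin{theorem}\label{comp}
Let $X_1$, $X_2$ solve $({\rm P}_{\rm c})$ with data $h_1\le h_2$. Then
$X_1\le X_2$ as long as both exist. Equivalently, solutions of Type II,
extended by $0$ on the left and by $1$ on the right, keep their initial
order.
\end{theorem}

\noindent{\sl Proof.} Let both solutions exist on $[0,t_1]$, let
$0<\delta<1$, and take a maximum point $(y,t)$ of
\[
F(y,t)=X_1(y+\delta,t)-X_2(y,t)-\delta t
\qquad\mbox{on } [0,1-\delta]\times[0,t_1].
\]
Suppose that $t>0$. The boundary conditions give
\[
F_y(0,t)=X_{1,y}(\delta,t)>0,\qquad
F_y(1-\delta,t)=-X_{2,y}(1-\delta,t)<0,
\]
so $0<y<1-\delta$. Then $X_{1,y}(y+\delta,t)$ and $X_{2,y}(y,t)$ have a
common value $s>0$, and
\[
0\le F_t=\Psi'(s)F_{yy}-\delta<0,
\]
a contradiction. The maximum is therefore attained at $t=0$, and
\[
F\le\max_{0\le y\le1-\delta}\big(h_2(y+\delta)-h_2(y)\big).
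\]
Let $\delta\to0$. \Fn

\medskip

In particular, any solution with data $u_0$ agrees with the one
constructed in Section \ref{s3} while both exist. If $T<\infty$, it
cannot exist on an interval longer than $[0,T)$, because its free
boundaries would meet at time $T$. This completes the proof of Theorem
\ref{main}. \Fn

\section{\textsf{A complement on the initial data}}\label{s5}

This section is not needed for the $C^1$ data of \cite{BV}. It settles
two wider readings of the condition $u_0'\ge c$.

\subsection{Infinite interior slopes cannot be allowed}

Take $\Phi(s)=-s^{-2}$ and $u_0(x)=\frac12+x^{1/3}$ on
$[-\frac18,\frac18]$. Then $u_0'\ge4/3$, $\Psi(s)=s^2$ and
$h=(y-\frac12)^3$. Suppose that a solution $X$ exists. Then
$-X(1-y,t)$ is also a solution, so $X(\frac12,t)=0$ by Theorem
\ref{comp}.

The function $\bar X=(y-\frac12)^3/(1-36t)$ satisfies the same equation;
its derivative is the classical waiting-time solution of the porous
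medium equation, cf.\ \cite{V}. For small $t_1$ and $\delta>0$, the
function $X-\bar X-\delta t$ has no positive maximum on
$[\frac12,1]\times[0,t_1]$. Indeed, it is nonpositive at $t=0$ and at
$y=\frac12$, its slope at $y=1$ is negative, and the remaining points
are excluded as in Theorem \ref{comp}. Hence $X\le\bar X$ there. This
gives $X_y(\frac12,t)\le0$, a contradiction.

\subsection{Finite slopes are enough}

\begin{theorem}
Theorem {\rm\ref{main}} remains true if $u_0$, instead of being locally
Lipschitz, is differentiable at every point of $(a,b)$, with
$c\le u_0'<\infty$.
\end{theorem}

\noindent{\sl Proof.} We still have $0\le h'\le M$, and only
(\ref{init}) is lost. We shall prove, for each $\eta\in(0,1/4)$ and all
small $t_0>0$, that $w(\cdot,t_0)$ has a positive lower bound on
$[\eta,1-\eta]$, uniformly for small $\ve$. Section \ref{limit} then
applies, with Lemma \ref{lower} started at $t_0$.

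Since $h$ is strictly increasing, all small $t_0$ satisfy
\begin{equation}\label{t0}
l(t_0)<\frac1\eta\int_0^\eta h,\qquad
r(t_0)>\frac1\eta\int_{1-\eta}^1h .
\end{equation}
By compactness it suffices to work near a given $y_0\in[\eta,1-\eta]$.
Translate $x$ so that $h(y_0)=0$, and put $\xi=y-y_0$. Since $u_0$ is
bounded and differentiable at $h(y_0)$, there is $m\in(0,M]$ with
$|h(y)|\ge m|\xi|$ on $[0,1]$. Let $e=\max|h_\ve-h|$, and define on
$[0,1]\times[0,t_0]$
\[
V=\int_{y_0}^yh_\ve+\int_0^tp\,ds .
\]
Then $V_y=z$, $V_{yy}=w$, $V_t=p$, and
\begin{equation}\label{V}
\tfrac12m\xi^2-e\le V\le\tfrac12M\xi^2+Kt+e .
\end{equation}

\noindent(i) Choose $0<\gamma<\Psi(m/2)$ with $\gamma t_0\le m\eta^2/4$.
By (\ref{V}), $V-\frac14m\xi^2-\gamma t+e$ is nonnegative on the bottom
and the sides. At a negative minimum we would have $w\ge m/2$ and
$p\le\gamma$, which is impossible. Hence $V(y_0,t_0)\ge\gamma t_0-e$.

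\medskip

\noindent(ii) Let $G=V-\xi z+\sigma\xi^2-3e$, where
$0<\sigma\le m^2/(8M)$. With $k=m/(2M)\le1/2$, the convexity of $V$ in
$y$ and (\ref{V}) give
\[
(1-k)(V-\xi z)\le V(y_0+k\xi,t)-kV(y,t)
\le-\frac{m^2}{8M}\,\xi^2+Kt+(1+k)e .
\]
Therefore $G\le2Kt$. Moreover, as $\ve\to0$, uniformly for $t\le t_0$,
\begin{align*}
G(0,t)&\le y_0\,l(t_0)-\int_0^{y_0}h+\sigma+o(1),\\
G(1,t)&\le\int_{y_0}^1h-(1-y_0)\,r(t_0)+\sigma+o(1).
\end{align*}
By (\ref{t0}) and the monotonicity of $h$, we can fix $\sigma$ so that
both are negative for small $\ve$.

\medskip

\noindent(iii) Let $\Lambda=1+2K/\Psi(2\sigma)$ and $F=\Lambda tp-G$. By
(ii), $F\ge0$ on the bottom and the sides. Where $F<0$ we have
$\Lambda p<2K$, hence $w<2\sigma$ and
\[
LF=(\Lambda-1)p+D(2\sigma-w)>0 .
\]
By (M), $F\ge0$. Since $G_y=\xi(2\sigma-w)$, step (i) now yields
\[
\Lambda t_0\,p(y,t_0)\ge G(y,t_0)\ge\gamma t_0-\tfrac12M\xi^2-4e .
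\]
This is the required bound near $y_0$. \Fn

\section{\textsf{Discussion and conclusions}}

The well-posedness of $({\rm P}_{\rm II})$ has been reduced to uniformly
parabolic theory and three applications of the maximum principle,
namely Lemma \ref{upper}, Lemma \ref{lower} and Theorem \ref{comp}. We
close with three remarks.

\medskip

\noindent$\bullet$ {\sc Slow and fast diffusion.} Lemma \ref{upper} uses
the size of $\Psi'$ only away from $0$, while Lemma \ref{lower} and
Theorem \ref{comp} use only its sign. This is why no distinction is
needed between degenerate, singular and oscillating diffusivities, or
between finite and infinite $T$.

\medskip

\noindent$\bullet$ {\sc Position of the front.} Since $p(0,t)=p(1,t)$,
the mean of $z$ over $[0,1]$ is constant in time, and so is that of $X$.
The free boundaries therefore converge to
$\int_0^1h\,dy=b-\int_a^bu_0\,dx$, whatever the flux law.

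\medskip

\noindent$\bullet$ {\sc Rates.} The precise rates at which the front
forms depend on the behaviour of $\Phi$ at infinity. They are a separate
question, studied in \cite[\S\S8--9]{BV}.

\end{document}
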